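\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem~\ref{thm:arith}}
\newtheorem*{TB}{Theorem~\ref{thm:bit}}
\newtheorem*{TC}{Theorem~\ref{thm:tw}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}

\title[Counting linear extensions of tree posets]{Counting linear extensions of tree posets with subquadratically many operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

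\begin{document}

\begin{abstract}
We count the linear extensions of any $n$-element poset whose Hasse diagram is a tree with $O(n^{1.82})$ arithmetic operations, or with $O(n^{2.69})$ bit operations. This lowers the exponents $2$ and $3$ of Atkinson's algorithm from 1990. For Hasse diagrams of any fixed treewidth $t$, we give an algorithm that uses $\tO(n^{t+2})$ bit operations, saving a factor of $n$ over the bound of Kangas, Koivisto, and Salonen. All three algorithms are deterministic.
\end{abstract}

\maketitle

\section{Introduction}

The number $e(\cP)$ of linear extensions of a poset $\cP$ counts the ways to sort its elements consistently with the order. Brightwell and Winkler \cite{BW} proved that finding this number is $\#P$-complete. Much of the algorithmic work on the problem therefore concerns posets with a sparse Hasse diagram. The basic case is that of \emph{tree posets}, whose Hasse diagram is a tree, and the next is that of Hasse diagrams of bounded treewidth. Both cases can be solved in polynomial time, and the problem is to determine the exponent.

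In this paper we show that the exponent for tree posets is less than $2$ when arithmetic operations are counted, and less than $3$ when bit operations are counted. We also lower the exponent for every fixed treewidth.

\subsection{Algorithms for tree posets}

If a tree poset has a greatest element, then $e(\cP)$ is given by Knuth's hook-length formula \cite[Section 5.1.4]{Knuth}. Garver, Grosser, Matherne, and Morales \cite{GGMM} found a determinantal formula for a larger family, the mobile tree posets. For an arbitrary tree poset with $n$ elements, Atkinson \cite{Atk} gave an algorithm that uses $O(n^2)$ arithmetic operations. Its operands have $O(n\log n)$ bits, so it uses $\tO(n^3)$ bit operations, where $\tO$ hides a power of $\log n$. To our knowledge, neither exponent has been improved since.

Our bounds involve an admissible exponent $\omega$ for matrix multiplication (see Section~\ref{sec:fast}). One may take $\omega=2.372$ \cite{ADVXXZ}.

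\begin{TA}
The number of linear extensions of an $n$-element tree poset can be computed with
\[
\tO\bigl(n^{(3\omega-1)/(\omega+1)}\bigr)
\]
arithmetic operations. In particular, $O(n^{1.82})$ operations suffice.
\end{TA}

Multiplying this bound by the length of the operands gives a subcubic quantity. A second algorithm does better.

\begin{TB}
The number of linear extensions of an $n$-element tree poset can be computed with
\[
\tO\bigl(n^{(\omega+3)/2}\bigr)
\]
bit operations. In particular, $O(n^{2.69})$ bit operations suffice.
\end{TB}

Atkinson's algorithm also finds the distribution of the position of a chosen element. So do ours, within the same bounds (Corollary~\ref{cor:spectrum}).

The usual dynamic program stores a list of about $m$ numbers for each subtree with $m$ elements. On a deep tree these lists have quadratic total length, so a faster algorithm has to skip most of them. We cut the tree into pieces of size at most $b$ and replace each piece by one integral operator, described by $O(b^2)$ numbers. We then apply that operator to a list of length $n$ with far fewer than $nb$ operations.

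\subsection{Bounded treewidth}

For Hasse diagrams of fixed treewidth $t$, Kangas, Hankala, Niinim\"aki, and Koivisto \cite{KHNK} gave an algorithm with running time $\tO(n^{t+4})$. Kangas, Koivisto, and Salonen \cite{KKS} improved this to $\tO(n^{t+3})$ using fast multiplication of multivariate polynomials. Eiben, Ganian, Kangas, and Ordyniak \cite{EGKO} showed that the exponent cannot be independent of $t$ unless $\mathrm{FPT}=\mathrm{W}[1]$. We remove one more factor of $n$, this time without fast matrix multiplication.

\begin{TC}
Fix $t\ge1$. If $\cP$ has $n$ elements and its Hasse diagram has treewidth at most $t$, then $e(\cP)$ can be computed with $\tO(n^{t+2})$ bit operations.
\end{TC}

\subsection*{Outline}

Section~\ref{sec:prelim} expresses $e(\cP)$ as an iterated integral and lists the facts on fast arithmetic that we need. Section~\ref{sec:kernels} cuts a tree into segments and constructs the operator of a segment. The two algorithms for tree posets are in Section~\ref{sec:trees}, and the algorithm for bounded treewidth is in Section~\ref{sec:tw}. Section~\ref{sec:final} discusses the limits of these results.

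\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$, and $[x^k]f$ for the coefficient of $x^k$ in $f$. Implied constants may depend on $t$ and $\omega$.

\subsection{Posets and volumes}

A poset $\cP$ with $n$ elements is given by its list of cover relations $u\lessdot v$. A \emph{linear extension} is an order-preserving bijection $\cP\to[n]$. We attach a real variable $x_v$ to each element $v$, and the inequality $x_u<x_v$ to each cover relation $u\lessdot v$.

\begin{proposition}[Stanley \cite{Sta}]\label{prop:volume}
The set of points of $[0,1]^{\cP}$ that satisfy the inequalities of all cover relations has volume $e(\cP)/n!$.
\end{proposition}

We need a version in which some coordinates are held fixed. For a total order $\sigma$ of a finite set $S$, let $\Delta_\sigma$ be the set of points of $(0,1)^S$ whose coordinates increase strictly along $\sigma$. We ignore the values of functions outside the sets $\Delta_\sigma$.

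\begin{lemma}\label{lem:size}
Let $U$ and $S$ be disjoint finite sets, and let $m=\#U$. Fix a system of inequalities of the form $x_u<x_v$ with $u,v\in U\cup S$. For $x_S\in(0,1)^S$, let $f(x_S)$ be the volume of the set of solutions $x_U\in[0,1]^U$. Then on each $\Delta_\sigma$ the function $m!\,f$ is a polynomial of total degree at most $m$ with integer coefficients. The absolute values of these coefficients sum to at most $2^m\,m!\,(m+\#S)!$.
\end{lemma}

\begin{proof}
The coordinates of a point of $\Delta_\sigma$ cut $[0,1]$ into intervals, of lengths $\ell_0,\ldots,\ell_{\#S}$. Consider a total order of $U\cup S$ that extends $\sigma$ and obeys the inequalities. If it puts $a_i$ elements of $U$ in the $i$th interval, then it contributes
\begin{equation}\label{eq:gaps}
\prod_i \frac{\ell_i^{a_i}}{a_i!}
\end{equation}
to $f$. There are at most $(m+\#S)!$ such orders. The number $m!/\prod_i a_i!$ is an integer, at most $m!$, and each $\ell_i$ has at most two terms, with coefficients $\pm1$.
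\end{proof}

\subsection{Elimination trees}

Consider a rooted tree whose vertices are the elements of $\cP$. Let $V_v$ consist of $v$ and its descendants, and put $n_v=\#V_v$. Let $S_v$ be the set of proper ancestors of $v$ that are adjacent in the Hasse diagram to an element of $V_v$.

\begin{definition}
The rooted tree is an \emph{elimination tree of width at most $t$} if every cover relation joins an element to one of its ancestors, and $\#S_v\le t$ for all $v$.
\end{definition}

For a tree poset we always use the Hasse diagram itself, rooted at any element. Then $S_v$ consists of the parent of $v$, or is empty if $v$ is the root.

If the Hasse diagram has treewidth at most $t$, then an elimination tree of width at most $t$ can be found in time $\tO(n)$, as follows. Bodlaender's algorithm \cite{Bod} gives a tree decomposition of width at most $t$. Root it, and insert bags so that the root bag has one element and different elements have different topmost bags. Declare $u$ to be an ancestor of $v$ if the topmost bag of $u$ is an ancestor of that of $v$. Adjacent elements share a bag, so one is an ancestor of the other. The topmost bag of $v$ contains $S_v\cup\{v\}$, so $\#S_v\le t$.

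\begin{definition}
The \emph{volume function} $f_v(x_{S_v})$ is the volume of the set of points of $[0,1]^{V_v}$ that satisfy the inequalities of all cover relations with at least one end in $V_v$. We put $F_v=n_v!\,f_v$.
\end{definition}

By Proposition~\ref{prop:volume}, we have $F_v=e(\cP)$ when $v$ is the root. By Lemma~\ref{lem:size}, each polynomial piece of $F_v$ has total degree at most $n_v$ and integer coefficients whose absolute values sum to $2^{O(n_v\log n)}$. Fubini's theorem gives the standard recursion
\begin{equation}\label{eq:rec}
f_v=\int_0^1\chi_v\prod_{w\text{ child of }v}f_w\;dx_v,
\end{equation}
where $\chi_v$ is the indicator function of the inequalities between $v$ and $S_v$.

\begin{definition}
For each $v$ that is not a leaf, choose a child $h(v)$ with $n_{h(v)}$ as large as possible. It is the \emph{heavy} child of $v$, and the other children are \emph{light}. The \emph{weight} of $v$ is $s_v=n_v-n_{h(v)}$. A leaf has weight $1$.
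\end{definition}

The next lemma is the familiar estimate of Sleator and Tarjan \cite{ST}.

\begin{lemma}\label{lem:heavy}
We have $\sum_v s_v\le n(1+\log_2 n)$.
\end{lemma}

\begin{proof}
The weight $s_v$ counts $v$ and the elements of the subtrees at the light children of $v$. A light child $w$ of $v$ has $n_w\le n_v/2$. Hence each element lies in at most $\log_2 n$ subtrees rooted at light children.
\end{proof}

\subsection{Fast arithmetic}\label{sec:fast}

An \emph{arithmetic operation} is an addition, subtraction, multiplication, or division in $\QQ$. Bit operations are counted on a random access machine with logarithmic cost. We use the following facts; see \cite[Chapters 8--10]{GG}.

\begin{proposition}\label{prop:fast}
\leavevmode
\begin{enumerate}
\item For univariate polynomials of degree at most $m$, each of the following takes $\tO(m)$ arithmetic operations: multiplication, the shift $f(x)\mapsto f(x+c)$, and evaluation or interpolation at $m+1$ points. So does bringing a sum of $m$ fractions $c_j/(x+j)$ to a common denominator.
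\item Integers with $L$ bits can be multiplied or divided with $\tO(L)$ bit operations.
\item Take two polynomials in a fixed number of variables, with integer coefficients of at most $L$ bits. If their product has degree at most $d_i$ in the $i$th variable, then it can be computed with $\tO(L\prod_i(d_i+1))$ bit operations.
\end{enumerate}
\end{proposition}

We always multiply several polynomials along a balanced binary tree. For a tree poset, \eqref{eq:rec} is a product of univariate polynomials followed by one integration. This proves the following.

\begin{corollary}\label{cor:step}
For a tree poset, the volume function of $v$ can be computed from those of its children with $\tO(n_v)$ arithmetic operations, or with $\tO(n_v^2)$ bit operations.
\end{corollary}

When we count bit operations, we store $F_v$ rather than $f_v$. To stay within the integers in \eqref{eq:rec}, we multiply $\prod_wF_w$ by $n_v!$, integrate, and divide exactly by $\prod_w n_w!$.

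Call $\omega\in(2,3]$ \emph{admissible} if some recursive bilinear algorithm with rational coefficients multiplies $m\times m$ matrices with $O(m^\omega)$ operations. By \cite{ADVXXZ}, the value $2.372$ is admissible. We fix an admissible $\omega$ from now on.

\begin{lemma}\label{lem:digits}
Let $M$ be a $b\times b$ integer matrix with entries of $O(\lambda)$ bits, where $\lambda\ge\log_2 b$ is a positive integer. With $\tO(b^\omega\lambda)$ bit operations, one can multiply $M$ by
\begin{enumerate}
\item a $b\times b$ integer matrix with entries of $O(\lambda)$ bits, or
\item an integer vector with entries of $O(b\lambda)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix a prime $p$ that divides no denominator in the bilinear algorithm. The entries of the product have $O(\lambda)$ bits, so it is enough to run the algorithm in $\ZZ/p^a\ZZ$ for some $a=O(\lambda)$.

For (2), write the vector as $\sum_j2^{j\lambda}z_j$, where there are $O(b)$ integer vectors $z_j$ and their entries have absolute value less than $2^\lambda$. Use the $z_j$ as the columns of $O(1)$ square matrices, and apply (1). Adding up the vectors $2^{j\lambda}Mz_j$ takes $\tO(b^2\lambda)$ bit operations.
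\end{proof}

Trading the length of the entries for additional columns, as in (2), is a well-known device in exact linear algebra; see for instance \cite{Sto}.

\section{Segments and their integral operators}\label{sec:kernels}

In this section and the next, $\cP$ is a tree poset and $b$ is an integer with $1\le b\le n$.

\subsection{Cutting a tree into segments}

Call an element $v$ \emph{small} if $n_v\le b$, and \emph{large} otherwise.

\begin{definition}
A \emph{segment} is a sequence $v_1,\ldots,v_r$ of elements, none of them a leaf or the root, such that $v_{i+1}=h(v_i)$ for $i<r$ and the \emph{weight} $s_{v_1}+\cdots+s_{v_r}$ is at most $b$.
\end{definition}

All light children of the elements of a segment are small. The following partition is a variant of the tree clustering of Frederickson \cite{Fre}.

\begin{lemma}\label{lem:cut}
In time $\tO(n)$, the large elements can be partitioned into a set $X$ of size $O(n/b)$ and $O(n/b)$ segments.
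\end{lemma}

\begin{proof}
We may assume that $b<n$. The large elements then form a subtree that contains the root. The sets $V_v$ at the leaves of this subtree are disjoint, so it has fewer than $n/b$ leaves. Hence fewer than $2n/b$ large elements fail to have exactly one large child.

If $v$ has exactly one large child, then that child is $h(v)$, and $V_v\setminus V_{h(v)}$ consists of $v$ and the subtrees at its small children. These sets are disjoint for different $v$. So the elements with exactly one large child have total weight at most $n$, and fewer than $n/b$ of them have weight greater than $b$.

Let $X$ consist of the root, the large elements that do not have exactly one large child, and the elements of weight greater than $b$. Then $\#X=O(n/b)$. The other large elements form paths along heavy edges. Each path ends at the parent of an element of $X$, so there are at most $\#X$ paths. Cut each path greedily into segments that are as long as possible. Two consecutive segments of a path have total weight greater than $b$. Thus there are at most $2n/b+\#X$ segments.
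\end{proof}

\subsection{Folding and kernels}

\begin{definition}
A \emph{kernel of size $m$} is a pair $(P,Q)$ of polynomials in $\QQ[x,y]$ of total degree less than $m$. Its operator $\cK$ acts on $\QQ[x]$ by
\begin{equation}\label{eq:operator}
(\cK f)(x)=\int_0^1P(x,y)f(y)\,dy+\int_0^xQ(x,y)f(y)\,dy.
\end{equation}
\end{definition}

Let $v$ be neither a leaf nor the root, and let $g_v$ be the product of $f_w$ over the light children $w$ of $v$. Then $\deg g_v<s_v$. By \eqref{eq:rec}, the value $f_v(x)$ is the integral of $g_vf_{h(v)}$ over $[0,x]$ if $v$ is less than its parent in $\cP$, and over $[x,1]$ otherwise. In the second case we use
\[
\int_x^1=\int_0^1-\int_0^x.
\]
This is the volume form of the \emph{folding} identity of \cite[Lemma 3.2]{GGMM}, in which a cover relation is first deleted and then reversed. It shows that $f_v=\cK_vf_{h(v)}$, where $\cK_v$ has the kernel
\begin{equation}\label{eq:onestep}
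\bigl(0,\,g_v(y)\bigr)\qquad\text{or}\qquad\bigl(g_v(y),\,-g_v(y)\bigr)
\end{equation}
of size $s_v$. For a segment $v_1,\ldots,v_r$ we get
\begin{equation}\label{eq:segment}
f_{v_1}=\cK_{v_1}\cdots\cK_{v_r}\,f_{h(v_r)}.
\end{equation}

Operators of the form \eqref{eq:operator} can be composed at the cost of a few matrix products. The analogous fact for differential operators is due to van der Hoeven \cite{Hoe}.

\begin{lemma}\label{lem:compose}
Let $\cK_1$ and $\cK_2$ have kernels $(P_1,Q_1)$ and $(P_2,Q_2)$ of sizes $m_1$ and $m_2$. Then $\cK_1\cK_2$ has a kernel $(P,Q)$ of size $m=m_1+m_2$, given by
\begin{equation}\label{eq:compose}
\begin{aligned}
P(x,y)&=\int_0^1P_1(x,u)P_2(u,y)\,du+\int_0^xQ_1(x,u)P_2(u,y)\,du+\int_y^1P_1(x,u)Q_2(u,y)\,du,\\
Q(x,y)&=\int_y^xQ_1(x,u)Q_2(u,y)\,du.
\end{aligned}
\end{equation}
This kernel can be computed with $O(m^\omega)$ arithmetic operations.
\end{lemma}

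\begin{proof}
Expand $\cK_1\cK_2f$ into four double integrals and exchange the order of integration. This gives \eqref{eq:compose}. The total degrees are at most $(m_1-1)+(m_2-1)+1<m$.

Both $P$ and $Q$ are signed sums of a bounded number of polynomials of the form
\[
I_c(x,y)=\int_0^cA(x,u)B(u,y)\,du,\qquad c\in\{1,x,y\},
\]
each of total degree less than $m$. Write $A=\sum_{j<m}A_j(x)u^j$ and $B=\sum_{l<m}B_l(y)u^l$, and evaluate all $A_j$ and $B_l$ at the points of $[m]$. For $c\in\{1,x\}$ we have
\[
I_c(x,y)=\sum_{l<m}\Bigl(c^{\,l+1}\sum_{j<m}\frac{c^jA_j(x)}{j+l+1}\Bigr)B_l(y).
\]
The inner sums, for all $x\in[m]$ and all $l$, form one product of $m\times m$ matrices. The outer sums, for all $x,y\in[m]$, form another. The case $c=y$ is symmetric. Finally, we interpolate $I_c$ from its values on $[m]^2$. Everything except the matrix products takes $\tO(m^2)$ operations.
\end{proof}

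\begin{corollary}\label{cor:kernel}
The operator $\cK_{v_1}\cdots\cK_{v_r}$ of a segment has a kernel of size $b$. Given the volume functions of the small elements, this kernel can be computed with $O(b^\omega)$ arithmetic operations.
\end{corollary}

\begin{proof}
Computing all the $g_{v_i}$ takes $\tO(b)$ operations. A segment of weight $m$ has an element such that the part before it and the part after it each have weight at most $m/2$. Treat these two parts recursively and apply Lemma~\ref{lem:compose} at most twice. The cost satisfies $C(m)\le2C(m/2)+O(m^\omega)$, so $C(m)=O(m^\omega)$.
\end{proof}

\begin{example}
Take the zigzag $v_0\gtrdot v_1\lessdot v_2\gtrdot v_3$, rooted at $v_0$. The elements $v_1$ and $v_2$ have the kernels $(0,1)$ and $(1,-1)$. By \eqref{eq:compose}, the segment $v_1,v_2$ has the kernel $(x,\,y-x)$. Since $f_{v_3}(y)=y$, we get
\[
f_{v_1}(x)=\int_0^1xy\,dy+\int_0^x(y-x)y\,dy=\frac x2-\frac{x^3}{6}
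\]
without computing $f_{v_2}$. Hence $e(\cP)=4!\,(\frac14-\frac1{24})=5$.
\end{example}

\section{Fast algorithms for tree posets}\label{sec:trees}

Both algorithms follow the same plan. First compute $f_v$ for all small $v$ by Corollary~\ref{cor:step}. Then process the parts given by Lemma~\ref{lem:cut} from the leaves toward the root. At an element of $X$, use Corollary~\ref{cor:step}. At a segment $v_1,\ldots,v_r$, compute only $f_{v_1}$, by \eqref{eq:segment}. This suffices because $v_1$ is the only element of the segment whose parent lies outside it. The two algorithms differ in how they evaluate \eqref{eq:segment}.

\subsection{A kernel as a band matrix}

Let $(P,Q)$ be a kernel of size $b$, with $P=\sum p_{ij}x^iy^j$ and $Q=\sum q_{ij}x^iy^j$. Define polynomials in $k$ by
\[
\pi(k)=\prod_{j=1}^b(k+j),\qquad
\rho_u(k)=\pi(k)\sum_{j=0}^{u-1}\frac{q_{u-1-j,\,j}}{k+j+1}\quad\text{for }u\in[b].
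\]
Each $\rho_u$ has degree less than $b$.

\begin{lemma}\label{lem:band}
Let $f=\sum_{k=0}^na_kx^k$. Put $z_k=a_k/\pi(k)$ for $0\le k\le n$, and $z_k=0$ for all other $k$. Then
\[
\cK f=\sum_{i,j}p_{ij}\,\mu_j\,x^i+\sum_{m=1}^{n+b}c_mx^m,
\]
where
\begin{equation}\label{eq:band}
\mu_j=\sum_{k=0}^n\frac{a_k}{k+j+1}\qquad\text{and}\qquad c_m=\sum_{u=1}^b\rho_u(m-u)\,z_{m-u}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu_j=\int_0^1y^jf(y)\,dy$, which accounts for the first integral in \eqref{eq:operator}. For the second, group the terms by $u=i+j+1$:
\[
\int_0^xQ(x,y)\,y^k\,dy=\sum_{i,j}\frac{q_{ij}\,x^{i+j+k+1}}{k+j+1}=\sum_{u=1}^b\frac{\rho_u(k)}{\pi(k)}\,x^{k+u}.\qedhere
\]
\end{proof}

The numbers $\mu_0,\ldots,\mu_{b-1}$ come from a single polynomial product, since
\begin{equation}\label{eq:moments}
\mu_j=[x^{n+j}]\Bigl(\sum_{k=0}^na_kx^{n-k}\Bigr)\Bigl(\sum_{l=0}^{n+b-1}\frac{x^l}{l+1}\Bigr).
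\end{equation}
The main task is to compute the $c_m$. The sums that define them have about $nb$ terms in all.

\subsection{Arithmetic complexity}

We use baby steps and giant steps, following the method of Bostan and Schost \cite[Section 6.2]{BS} for applying a differential operator.

\begin{lemma}\label{lem:apply}
If $b\le n^{2/3}$, then the operator of a kernel of size $b$ can be applied to a polynomial of degree at most $n$ with $\tO(n\,b^{(\omega-1)/2})$ arithmetic operations.
\end{lemma}

\begin{proof}
Put $\beta=\lceil\sqrt b\,\rceil$ and $R=\lceil(n+1)/b\rceil$. The hypothesis gives $R\ge\beta$ and $b^2\le n\beta$. By \eqref{eq:moments}, the first sum in Lemma~\ref{lem:band} takes $\tO(n+b^2)$ operations. The same bound covers the numbers $z_k$ and the polynomials $\rho_u$.

For each $u\in[b]$, write
\begin{equation}\label{eq:split}
\rho_u(k)=\sum_{i=0}^{\beta-1}(k+u)^{i\beta}\sum_{j=0}^{\beta-1}w_{u,i,j}\,k^j.
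\end{equation}
To find the $w_{u,i,j}$, expand $\rho_u$ in powers of $k+u$, cut the expansion into groups of $\beta$ consecutive terms, factor $(k+u)^{i\beta}$ out of the $i$th group, and expand what remains in powers of $k$. This takes $\tO(b)$ operations for each $u$. For $0\le i,j<\beta$, define
\[
W_{ij}(x)=\sum_{u=1}^bw_{u,i,j}\,x^u,\qquad
Z_j(x)=\sum_{k=0}^nk^jz_k\,x^k,\qquad
H_i=\sum_{j=0}^{\beta-1}W_{ij}Z_j,
\]
where $0^0=1$. Substituting \eqref{eq:split} into \eqref{eq:band} with $k=m-u$ gives
\[
c_m=\sum_{i=0}^{\beta-1}m^{i\beta}\,[x^m]H_i.
\]
Forming the $Z_j$, and recovering the $c_m$ from the $H_i$, takes $\tO(n\beta)$ operations.

It remains to compute the $H_i$. Write $Z_j=\sum_{l=0}^{R-1}x^{lb}Z_{jl}$ with $\deg Z_{jl}<b$. Then
\[
H_i=\sum_{l=0}^{R-1}x^{lb}\sum_{j=0}^{\beta-1}W_{ij}Z_{jl}.
\]
The inner sums are the entries of the product of the $\beta\times\beta$ matrix $(W_{ij})$ and the $\beta\times R$ matrix $(Z_{jl})$. They have degree less than $2b$, so we can evaluate at $2b$ points, multiply, and interpolate. Evaluation and interpolation take $\tO((\beta^2+\beta R)b)=\tO(n\beta)$ operations. At each point we need $\lceil R/\beta\rceil=O(R/\beta)$ products of $\beta\times\beta$ matrices. All these products together take $O(bR\beta^{\omega-1})=O(n\beta^{\omega-1})$ operations.
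\end{proof}

\begin{theorem}\label{thm:arith}
The number of linear extensions of an $n$-element tree poset can be computed with
\[
\tO\bigl(n^{(3\omega-1)/(\omega+1)}\bigr)
\]
arithmetic operations. In particular, $O(n^{1.82})$ operations suffice.
\end{theorem}

\begin{proof}
Follow the plan above with $b=\lfloor n^{2/(\omega+1)}\rfloor$, which is at most $n^{2/3}$. By Corollary~\ref{cor:step}, the small elements cost $\tO(nb)$ operations and the elements of $X$ cost $\tO(n^2/b)$. By Corollary~\ref{cor:kernel} and Lemma~\ref{lem:apply}, the $O(n/b)$ segments cost
\[
\tO\Bigl(\frac nb\bigl(b^\omega+n\,b^{(\omega-1)/2}\bigr)\Bigr).
\]
This dominates the other two contributions. Our choice of $b$ balances its two terms, and the total is $\tO(nb^{\omega-1})=\tO(n^{(3\omega-1)/(\omega+1)})$. For $\omega=2.372$ the exponent is less than $1.814$.
\end{proof}

\subsection{Bit complexity}

The coefficients of a volume function may have about $n\log n$ bits, while those of a kernel are much shorter. The second algorithm exploits this imbalance.

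\begin{lemma}\label{lem:kernelbits}
Let $(P,Q)$ be the kernel of a segment. Then $b!\,P$ and $b!\,Q$ have integer coefficients of $O(b\log n)$ bits. Given the volume functions of the small elements, they can be computed with $\tO(b^4)$ bit operations.
\end{lemma}

\begin{proof}
Let the segment be $v_1,\ldots,v_r$, and put $U=V_{v_1}\setminus(V_{h(v_r)}\cup\{v_r\})$. Then $\#U<b$. Give the parent of $v_1$ the coordinate $x$, and give $v_r$ the coordinate $y$. Let $\kappa(x,y)$ be the volume of the set of points of $[0,1]^U$ that satisfy the inequalities of all cover relations among $U$ and these two elements. By Fubini's theorem, the operator of the segment is $f\mapsto\int_0^1\kappa(x,y)f(y)\,dy$. Thus $\kappa=P$ for $y>x$ and $\kappa=P+Q$ for $y<x$. Lemma~\ref{lem:size} gives the first claim.

To compute the kernel, start with $\cK_{v_r}$ and compose on the left with $\cK_{v_{r-1}},\ldots,\cK_{v_1}$, one at a time. Each intermediate result is the kernel of a segment, so it satisfies the same bounds. By \eqref{eq:onestep}, the polynomials $P_1(x,u)$ and $Q_1(x,u)$ in \eqref{eq:compose} depend only on $u$. Each step therefore consists of a bounded number of products, integrations, and substitutions of bivariate polynomials of degree at most $b$. After clearing denominators by a bounded power of $b!$, their coefficients are integers of $O(b\log n)$ bits. Each of the fewer than $b$ steps takes $\tO(b^3)$ bit operations.
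\end{proof}

\begin{theorem}\label{thm:bit}
The number of linear extensions of an $n$-element tree poset can be computed with
\[
\tO\bigl(n^{(\omega+3)/2}\bigr)
\]
bit operations. In particular, $O(n^{2.69})$ bit operations suffice.
\end{theorem}

\begin{proof}
Assume that $n\ge2$, and follow the plan above with $b=\lceil\sqrt n\,\rceil$. By Corollary~\ref{cor:step}, the small elements cost $\tO(nb^2)=\tO(n^2)$ bit operations, and the elements of $X$ cost $\tO(n^{5/2})$. There are $O(\sqrt n)$ segments, so it suffices to treat each with $\tO(nb^\omega)$ bit operations. Note that $nb^\omega\ge n^2$.

Put $\lambda=b\lceil\log_2n\rceil$ and $N=(n+b)!$. We apply Lemma~\ref{lem:band} to the integer kernel $(b!\,P,b!\,Q)$ of Lemma~\ref{lem:kernelbits} and to the polynomial $f=N\cdot F_{h(v_r)}$. For $0\le k\le n$, the number $\pi(k)$ divides $N$. Hence the $z_k$ and the $\mu_j$ are integers, and they have $O(n\log n)=O(b\lambda)$ bits. There are three steps.

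First, compute the $z_k$, and compute the $\mu_j$ from \eqref{eq:moments} after clearing denominators. Then form the first sum in Lemma~\ref{lem:band}, using $O(b^2)$ operations on integers of $\tO(n)$ bits. Also compute the polynomials $\rho_u$ from their definition, using $O(b^3)$ operations on integers of $O(\lambda)$ bits. All this takes $\tO(n^2)$ bit operations.

Second, compute the values $\rho_u(k)$ for $u\in[b]$ and $0\le k\le n$. They form the product of the $(n+1)\times b$ matrix $(k^j)$ and the $b\times b$ matrix of coefficients of the $\rho_u$. Both matrices have entries of $O(\lambda)$ bits, and the first can be written down with $\tO(nb\lambda)=\tO(n^2)$ bit operations. We need $O(n/b)$ applications of Lemma~\ref{lem:digits}(1), at a total cost of $\tO(nb^\omega)$.

Third, by \eqref{eq:band}, the vector $(c_m)$ is the product of a band matrix and the vector $(z_k)$. The $(m,k)$ entry of this matrix is $\rho_{m-k}(k)$ if $m-k\in[b]$, and zero otherwise. Cut the matrix into $b\times b$ blocks. Only $O(n/b)$ blocks are nonzero, and their entries have $O(\lambda)$ bits. Applying Lemma~\ref{lem:digits}(2) to each of them costs $\tO(nb^\omega)$ in total.

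We have now computed $b!\,N\,n_{h(v_r)}!\,f_{v_1}$. One multiplication and one exact division for each coefficient give $F_{v_1}$, with $\tO(n^2)$ further bit operations. This proves the bound. For $\omega=2.372$ the exponent is $2.686$.
\end{proof}

\subsection{The position of an element}

Following Atkinson \cite{Atk}, the \emph{spectrum} of $a\in\cP$ is the sequence $(\alpha_1,\ldots,\alpha_n)$, where $\alpha_i$ counts the linear extensions that send $a$ to $i$.

\begin{corollary}\label{cor:spectrum}
The spectrum of a given element of a tree poset can be computed within the bounds of Theorems~\ref{thm:arith} and~\ref{thm:bit}.
\end{corollary}

\begin{proof}
Root the Hasse diagram at $a$. In its last step, either algorithm computes the product $G$ of the volume functions of the children of $a$. By \eqref{eq:gaps},
\[
G(x)=\sum_{i=1}^n\alpha_i\,\frac{x^{i-1}(1-x)^{n-i}}{(i-1)!\,(n-i)!}.
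\]
Let $G^*(x)=x^{n-1}G(1/x)$. Then $\alpha_i=(i-1)!\,(n-i)!\,[x^{n-i}]G^*(x+1)$. The shift is one convolution, because
\[
j!\,[x^j]G^*(x+1)=\sum_{k\ge j}\frac{k!\,[x^k]G^*}{(k-j)!}.
\]
It takes $\tO(n)$ arithmetic operations, or $\tO(n^2)$ bit operations.
\end{proof}

\section{Posets of bounded treewidth}\label{sec:tw}

Fix an elimination tree of width at most $t$. We store $F_v$ as a list of at most $t!$ polynomials, one for each total order of $S_v$. As in \cite{KKS}, the basic tool is fast multiplication of multivariate polynomials. The integrand in \eqref{eq:rec} can involve $t+1$ variables. The saving comes from the fact that one of them has degree less than the weight of $v$.

\begin{lemma}\label{lem:twstep}
The function $F_v$ can be computed from the functions $F_w$ at the children of $v$ with $\tO(n^{t+1}s_v)$ bit operations.
\end{lemma}

\begin{proof}
Fix a total order $\tau$ of $S_v\cup\{v\}$. There are at most $(t+1)!$ choices. On $\Delta_\tau$ the function $\chi_v$ is constant, and we discard $\tau$ if it is zero. Each child $w$ has $S_w\subseteq S_v\cup\{v\}$, so $F_w$ is given on $\Delta_\tau$ by one of its stored polynomials. By Lemma~\ref{lem:size}, every product of some of these polynomials has coefficients of $O(n\log n)$ bits.

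The product $G$ over the light children has at most $t+1$ variables and total degree less than $s_v$. By Proposition~\ref{prop:fast}(3), computing it takes $\tO(n\,s_v^{t+1})$ bit operations. This is within the claimed bound, as $s_v\le n$.

Next, multiply $G$ by $F_{h(v)}$, or by $1$ if $v$ is a leaf. The factor $F_{h(v)}$ involves at most $t$ variables. So if $S_v\cup\{v\}$ has $t+1$ elements, then some variable is missing from this factor, and the product has degree less than $s_v$ in that variable. Its degree in every other variable is less than $n$. In all cases, the exponents of the product lie in a box with at most $n^ts_v$ lattice points. The multiplication therefore takes $\tO(n^{t+1}s_v)$ bit operations.

Multiply the product by $n_v!$ and integrate it term by term with respect to $x_v$. The lower limit is the variable just before $x_v$ in $\tau$, or $0$ if there is none. The upper limit is the variable just after $x_v$, or $1$ if there is none. Each monomial produces at most two monomials, at a cost of $\tO(n)$ bit operations.

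Finally, for each total order $\sigma$ of $S_v$, add the results for the orders $\tau$ that extend $\sigma$, and divide by $\prod_wn_w!$. By \eqref{eq:rec}, this gives $F_v$ on $\Delta_\sigma$.
\end{proof}

\begin{theorem}\label{thm:tw}
Fix $t\ge1$. If $\cP$ has $n$ elements and its Hasse diagram has treewidth at most $t$, then $e(\cP)$ can be computed with $\tO(n^{t+2})$ bit operations.
\end{theorem}

\begin{proof}
Construct an elimination tree of width at most $t$, and apply Lemma~\ref{lem:twstep} from the leaves to the root. The value at the root is $e(\cP)$. By Lemma~\ref{lem:heavy}, the total cost is $\tO(n^{t+1}\sum_vs_v)=\tO(n^{t+2})$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The role of matrix multiplication}

For $\omega=3$, Theorems~\ref{thm:arith} and~\ref{thm:bit} give Atkinson's exponents $2$ and $3$. Every smaller admissible $\omega$ improves both; Strassen's algorithm already gives exponents below $1.95$ and $2.91$. A recent preprint \cite{OAI} bounds the exponent of matrix multiplication by $9/4$, which would lower our bounds to $O(n^{1.77})$ and $O(n^{2.63})$. The improvements for trees are asymptotic, and we make no claim about practical running times. We do not know a subquadratic algorithm that avoids fast matrix multiplication.

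\subsection{The optimal exponents}

We have not determined the optimal exponents, and we prove no lower bounds. Even as $\omega$ tends to $2$, our exponents for tree posets tend only to $5/3$ and $5/2$. Do $n^{1+o(1)}$ arithmetic operations suffice? Theorem~\ref{thm:bit} shows that the exponent $t+2$ of Theorem~\ref{thm:tw} is not optimal for $t=1$. We leave open whether it can be lowered for every $t$.

\end{document}
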